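# A Rado-type criterion for Fermat-like equations with mixed exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nasso and Riggio gave sufficient conditions for a diagonal equation with mixed exponents to fail to be partition regular. We prove a more general obstruction, together with a converse. This gives exact criteria for several families, including all inhomogeneous diagonal equations of degree two, which proves a conjecture of Prendiville. We also show that for $n\ge2$, $k\ne n$ and $t$ large in terms of $k$, the equation $x^n-y^n=z_1^k+\dots+z_t^k$ is partition regular if and only if $k=n-1$.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $[X]=\mathbb N\cap[1,X]$. An equation is *partition regular* (PR) if every finite colouring of $\mathbb N$ has a monochromatic solution whose coordinates are not all equal. There are then infinitely many such solutions, as one sees by giving each small integer its own colour.

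A *Fermat-like equation* has the form
$$
\sum_{n=1}^{D}F_n=0,\qquad F_n=\sum_{i=1}^{s_n}a_{n,i}\,x_{n,i}^{\,n},\tag{1}
$$
where $s_n\ge 0$, the variables are distinct, and the $a_{n,i}$ are non-zero integers. We call $F_n$ the *block* of degree $n$. A block is *Rado* if some non-empty subfamily of its coefficients sums to zero. It is a *pair* if it has the form $a(x^n-y^n)$.

### Previous results

The following necessary conditions are known.

* Di Nasso and Riggio [DR] proved that (1) is not PR if it has no Rado block and satisfies further conditions on its coefficients and exponents.
* Di Nasso and Luperi Baglini [DL, Theorem 3.10] removed the further conditions: if (1) is PR, it has a Rado block. Barrett, Lupini and Moreira [BLM] extended this condition to general polynomials.
* Luperi Baglini and Vegnuti [LV] showed that a Rado block is not enough. For $n\ge2$, the equation $ax^n+by^n=P(z)$ can be PR only if $\deg P\in\{n-1,n\}$.

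The following sufficient conditions are known.

* Equation (1) is PR if it is inhomogeneous and its linear block is Rado [DL, §2].
* A single Rado block in sufficiently many variables is PR, by Chow, Lindqvist and Prendiville [CLP]. Chapman and Chow [CC] proved a counting version.
* Moreira [M] proved that $x^2-y^2=z$ is PR.
* Schoen [S] proved that $a_1x_1^n+\dots+a_sx_s^n=P(y)$ is PR when $P(0)=0$ and $s\ge n(n+1)$, for a class of coefficients with $a_1+\dots+a_s=0$.
* Prendiville [P, Theorem 1.10] proved that an equation with one linear and one quadratic block is PR if one of them is Rado, with the possible exception of
$$a(x_1^2-x_2^2)=by^2+cz.\tag{2}$$

Prendiville conjectured that (2) is PR for all non-zero $a,b,c$ [P, Conjecture 1.11]. He derived the case $a=b=c=1$ from Hindman's sums-and-products conjecture, a proof of which was recently announced [O]. He also remarked, without details, that his methods apply in other degrees given sufficiently many variables.

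### New results

Put
$$\sigma(1)=1,\quad\sigma(2)=5,\quad\sigma(3)=9,\quad \sigma(n)=n^2-n+2\lfloor\sqrt{2n+2}\rfloor+1\quad(n\ge4).$$
Call $F_n$ *large* if $s_n\ge\sigma(n)$. In particular, every non-empty linear block is large.

**Theorem 1.** *Suppose that (1) has at least two non-empty blocks.*

*(a) Suppose that every Rado block $F_n$ is a pair with $n\ge2$ and $s_{n-1}=0$. Then (1) is not PR, except in the trivial case where every non-empty block is a pair.*

*(b) Suppose that there is a Rado block $F_n$ such that $F_n$ or $F_{n-1}$ is large. Then (1) is PR, whatever the other blocks are.*

Part (a) covers all the inhomogeneous equations of [DR]. It extends the size obstruction of [LV] to any number of blocks and variables. Part (b) is the main contribution, and it comes from the following theorem.

**Theorem 2.** *Let $n\ge2$, and let $P\in\mathbb Z[y]$ satisfy $P(0)=0$ (we allow $P=0$). Let $a,a_i,b_i$ be non-zero integers, and fix a finite colouring of $\mathbb N$.*

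*(i) If $s\ge\sigma(n)$ and some non-empty subfamily of $a_1,\dots,a_s$ sums to zero, then*
$$a_1x_1^n+\dots+a_sx_s^n=P(y)$$
*has a monochromatic solution in which the $x_i$ are not all equal.*

*(ii) If $t\ge\sigma(n-1)$, then*
$$a(x_1^n-x_2^n)=b_1z_1^{n-1}+\dots+b_tz_t^{n-1}+P(y)$$
*has a monochromatic solution with $x_1\ne x_2$.*

Part (i) extends Schoen's theorem to all Rado coefficients, with fewer variables. In part (ii) the Rado block has only two variables, however large its degree, and there is no condition on the $b_i$.

Theorem 1 immediately gives the following exact criteria.

**Corollary 3.**

1. *An equation consisting of one linear and one quadratic block is PR if and only if one of them is Rado. In particular, Prendiville's conjecture holds.*
2. *An inhomogeneous equation (1) in which every non-empty block either has one variable or is large is PR if and only if it has a Rado block.*
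3. *Let $k\neq n$ and $t\ge\sigma(k)$. Then $ax^n+by^n=c_1z_1^k+\dots+c_tz_t^k$ is PR if and only if the right side is Rado, or $a+b=0$ and $n\in\{1,k+1\}$.*

For example, $x^3-y^3=z_1^2+\dots+z_5^2$ is PR, whereas $x^4-y^4=z_1^2+\dots+z_t^2$ is not PR for any $t$.

We do not classify all Fermat-like equations. In particular, we do not settle $x^2+y^2=z^2$, or $x^n-y^n=z^{n-1}$ for $n\ge3$. Section 7 shows that the $abc$ conjecture would rule out the latter for $n\ge4$. Everything else in this paper is unconditional and independent of [O].

*Proof of Theorem 1(b) from Theorem 2.* If $n\ge2$ and $F_n$ is large, set every variable outside $F_n$ equal to $y$ and apply (i).

Otherwise, choose a zero-sum subfamily of the coefficients of $F_n$. Set one of its variables equal to $x_1$ and the others equal to $x_2$. These terms then contribute $a(x_1^n-x_2^n)$ with $a\ne0$. If $n\ge2$, keep the variables of $F_{n-1}$, set all remaining variables equal to $y$, and apply (ii).

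If $n=1$, set all remaining variables equal to $y$, obtaining $a(x_1-x_2)=P(y)$. For $P\ne0$ this has a monochromatic solution with $x_1\ne x_2$, by [DL, §2]. For $P=0$, take $x_1=x_2\ne y$ of the same colour. ∎

We write $e(\alpha)=e^{2\pi i\alpha}$ and $\mathbb T=\mathbb R/\mathbb Z$, and $\mathbb E$ denotes an average over a finite set. For $\theta\in\mathbb T^d$, $\|\theta\|$ is the largest distance from a coordinate of $\theta$ to $\mathbb Z$.

## 2. Proof of Theorem 1(a)

As in [DL] and [LV], we compare orders of magnitude. For $\varepsilon>0$ and $K>1$ there is a finite colouring $\kappa_{\varepsilon,K}$ of $(0,\infty)$ such that any $u\ge v$ of the same colour satisfy
$$u/v<1+\varepsilon\quad\text{or}\quad u/v>K.\tag{3}$$
Indeed, colour $u$ by $\lfloor\log_{1+\varepsilon}u\rfloor$ modulo a large integer.

Let $S=\sum|a_{n,i}|$, and choose $\varepsilon$ with $(1+\varepsilon)^D\le1+1/(2S)$. Let $x_0$ be large. Give each $x<x_0$ its own colour, and colour $x\ge x_0$ by
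$$\big(\kappa_{\varepsilon,2S}(x),\ \kappa_{1/(2D),2D}(\log x)\big).$$
Suppose there is a non-constant monochromatic solution. All its coordinates are at least $x_0$. For each non-empty block, let $X_n$ be its largest coordinate.

Suppose first that $F_n$ is not Rado, and let $I=\{i:X_n/x_{n,i}<1+\varepsilon\}$. By (3), the number $F_n/X_n^n$ is within $1/2$ of the non-zero integer $\sum_{i\in I}a_{n,i}$. Hence
$$\tfrac12X_n^n\le|F_n|\le SX_n^n.$$
In this case put $J_n=\{n\}$.

If $F_n$ is a pair, then either its value is zero or
$$X_n^{n-1}\le|F_n|\le SX_n^n.$$
In this case let $J_n$ be the real interval $[n-1,n]$. By hypothesis, the sets $J_n$ lie in $[1,D]$ and are at mutual distance at least $1$.

Unless all non-empty blocks are pairs, some non-empty block is not Rado, and so has non-zero value. The values of the blocks sum to zero. So the two largest in absolute value, say $F_m$ and $F_n$ with $m<n$, are non-zero and within a factor $D$ of each other in size. Therefore
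$$\lambda\log X_m=\mu\log X_n+O_{S,D}(1)$$
for some $\lambda\in J_m$ and $\mu\in J_n$. Here $1+1/D\le\mu/\lambda\le D$. If $x_0$ is large, it follows that
$$1+\frac1{2D}\le\frac{\log X_m}{\log X_n}\le2D,$$
contradicting (3). ∎

## 3. Two tools

For the proof of Theorem 2, fix a colouring $\chi:\mathbb N\to[r]$ and an integer $D\ge\max(n,\deg P)$.

### Colours with polynomial recurrence

Call a finite set $L\subset\mathbb N$ *$\delta$-intersective* if it has the following property. For every compact metrizable abelian group $\Gamma$, every Borel set $B\subset\Gamma$ of Haar measure at least $\delta$, and all $g_1,\dots,g_D\in\Gamma$, there is $\ell\in L$ with
$$\ell g_1+\ell^2g_2+\dots+\ell^Dg_D\in B-B.$$
The property becomes stronger as $\delta$ decreases. It passes from $L$ to each dilate $xL$, as one sees by replacing $g_i$ with $x^ig_i$.

**Lemma 4.** *For every $\delta\in(0,1)$ there is $R=R(\delta)$ such that every $r$-colouring of $[R]$ has a $\delta$-intersective colour class.*

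*Proof.* We use the finite form of the multidimensional Furstenberg–Sárközy theorem, a special case of [BL]. It gives $R$ such that every subset of $[R]^D$ of density at least $\delta^r$ contains two points differing by $(\ell,\ell^2,\dots,\ell^D)$, for some $\ell\in[R]$.

Let $B\subset\Gamma$ have measure at least $\delta^r$. By averaging, there is $g\in\Gamma$ such that $\{v\in[R]^D:g+\sum v_ig_i\in B\}$ has density at least $\delta^r$. Hence $[R]$ is $\delta^r$-intersective.

If none of the $r$ colour classes were $\delta$-intersective, the Cartesian product of the $r$ counterexamples would contradict this. ∎

Call a colour class of $\chi$ *good* if it contains a $\delta$-intersective set for every $\delta>0$. The next lemma says that the union of the good classes is multiplicatively syndetic, a notion used in this context in [CLP].

**Lemma 5.** *There are $R_0\in\mathbb N$ and a finite colouring $\chi'$ of $\mathbb N$ such that every colour class $C$ of $\chi'$ satisfies $\ell C\subset A$ for some $\ell\in[R_0]$ and some good class $A$ of $\chi$.*

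*Proof.* Choose $\delta$ so small that every class containing a $\delta$-intersective set is good, and let $R_0=R(\delta)$. Given $x\in\mathbb N$, apply Lemma 4 to the colouring $\ell\mapsto\chi(\ell x)$. This gives a monochromatic $\delta$-intersective set $xL$ with $L\subset[R_0]$. So $\ell(x)x$ lies in a good class for some $\ell(x)\in[R_0]$. Put $\chi'(x)=\big(\ell(x),\chi(\ell(x)x)\big)$. ∎

### Almost periods of representation functions

Let $k\ge2$ and $t\ge\sigma(k)$, and let $G(\mathbf z)=\sum_{i=1}^tb_iz_i^k$. For $Z\in\mathbb N$, $E\subset[Z]$ and $\theta\in\mathbb T^d$, put
$$r_E(m)=\#\{\mathbf z\in E^t:G(\mathbf z)=m\},\qquad \mathcal B(\theta,\eta)=\{m\in\mathbb Z:|m|\le\eta Z^k,\ \|m\theta\|\le\eta\}.$$
The next lemma is a version of Bogolyubov's argument.

**Lemma 6.** *We have $r_E(m)\ll_G Z^{t-k}$. For every $\varepsilon>0$ there are $d\in\mathbb N$ and $\eta\in(0,\frac12)$, depending only on $G$ and $\varepsilon$, with the following property. For all $Z$ and all $E\subset[Z]$ there is $\theta\in\mathbb T^d$ such that*
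$$|r_E(m+m')-r_E(m)|\le\varepsilon Z^{t-k}\qquad(m\in\mathbb Z,\ m'\in\mathcal B(\theta,\eta)).$$

*Proof.* Let $f(\alpha)=\sum_{z\in E}e(\alpha z^k)$ and $p=\sigma(k)-\frac12$, so that $2k<p<t$. We use the restriction estimate
$$\int_{\mathbb T}|f|^p\ll Z^{p-k},\tag{4}$$
which is uniform in $E$. For $k=2$ it is due to Bourgain [B]. For $k\ge3$ it follows by combining two known bounds.

* Henriot and Hughes [HH, Theorem 1.1] prove, for $p>2k$, that the integral over $\{|f|\ge Z^{1-\zeta}\}$ is $O(Z^{p-k})$, for some $\zeta=\zeta(k)>0$.
* The even moment of order $\sigma(k)-1$ counts solutions of an equation, so it is largest when $E=[Z]$. It is at most $Z^{\sigma(k)-1-k+o(1)}$, by results of Hua and Wooley recorded in [CC, §3]. Hence the integral of $|f|^p$ over $\{|f|<Z^{1-\zeta}\}$ is at most $Z^{p-k-\zeta/2+o(1)}$.

Put $\Psi(\alpha)=\prod_if(b_i\alpha)$, so that $r_E(m)=\int\Psi(\alpha)e(-m\alpha)\,d\alpha$. By Hölder's inequality and (4),
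$$\int|\Psi|^{p/t}\ll Z^{p-k}.\tag{5}$$
For $\tau\in(0,1)$, let $\Omega=\{|\Psi|\ge\tau Z^t\}$. Since $|\Psi|\le Z^t$, (5) gives
$$\int_{\mathbb T}|\Psi|\ll Z^{t-k},\qquad\int_{\mathbb T\setminus\Omega}|\Psi|\ll\tau^{1-p/t}Z^{t-k}.$$
The first of these proves the bound for $r_E$.

We have $|\Psi'|\ll Z^{t+k}$. So $|\Psi|\ge\tau Z^t/2$ on an interval of length $\gg\tau Z^{-k}$ about each point of $\Omega$. By (5), a maximal $Z^{-k}$-separated subset of $\Omega$ therefore has $O_\tau(1)$ points. Let these be the coordinates of $\theta$, padded with zeros to a fixed length $d$.

For $\alpha\in\Omega$ and $m'\in\mathcal B(\theta,\eta)$ we have $\|m'\alpha\|\le2\eta$. Hence
$$|r_E(m+m')-r_E(m)|\ll(\eta+\tau^{1-p/t})Z^{t-k}.$$
Take $\tau$ and $\eta$ small. ∎

## 4. Proof of Theorem 2(i)

Let $G(\mathbf x)=\sum_{i=1}^sa_ix_i^n$. We use the following theorem of Chapman and Chow [CC, Theorem 1.4].

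> If $n\ge2$, $s\ge\sigma(n)$ and $G$ is Rado, then for every $r'$ there is $c_1>0$ such that, for all large $N$, every $r'$-colouring of $[N]$ has a class containing at least $c_1N^{s-n}$ solutions of $G=0$.

Apply this to $\chi'$, and dilate the resulting class as in Lemma 5. Since $G$ is homogeneous, we obtain a good class $A$ of $\chi$ such that
$$r_E(0)\ge2\varepsilon Z^{s-n},\qquad\text{where } Z=R_0N,\quad E=A\cap[Z].$$
Here $\varepsilon>0$ does not depend on $N$. Fix a class $A$ that occurs for infinitely many $N$.

Let $d$ and $\eta$ be given by Lemma 6, and fix an $\eta^d$-intersective set $L\subset A$. Now take one of these $N$ very large, and let $\theta$ be given by Lemma 6.

Apply the definition of intersectivity with $\Gamma=\mathbb T^d$ and $B=[0,\eta]^d$, taking $g_i$ to be $\theta$ times the coefficient of $y^i$ in $P$. This gives $y\in L$ with $\|P(y)\theta\|\le\eta$. Since $L$ was fixed before $N$, we also have $|P(y)|\le\eta Z^n$.

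Thus $P(y)\in\mathcal B(\theta,\eta)$, and so $r_E(P(y))\ge\varepsilon Z^{s-n}>Z$. At most $Z$ of these representations are constant tuples. ∎

## 5. Proof of Theorem 2(ii) for $n=2$

Setting $z_2=\dots=z_t=y$ and changing $P$, we reduce to
$$a(x_1^2-x_2^2)=bz+P(y).$$

We use standard facts about piecewise syndetic subsets of $\mathbb N$ (see [HS], [M]). They have positive upper Banach density. Their dilates are piecewise syndetic, and so is some cell of any finite partition of one. Finally, van der Waerden's theorem holds in the following form. If $B$ is piecewise syndetic and $\Lambda\subset\mathbb Q$ is finite, then $\{w\in B:w+u\Lambda\subset B\}$ is piecewise syndetic for some $u\in\mathbb N$.

The next lemma and its proof are essentially Moreira's [M].

**Lemma 7.** *For every finite colouring of $\mathbb N$ and every finite $\Lambda\subset\mathbb Q$, there are a colour class $C$, an integer $u\ge1$ and a set $Y\subset\mathbb N$ such that $uY$ is piecewise syndetic, $uY\subset C$ and $Y+u\Lambda\subset C$.*

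*Proof.* Let $B_0$ be monochromatic and piecewise syndetic. Given $B_{j-1}$ and $u_1,\dots,u_{j-1}$, put
$$\Lambda_j=\bigcup_{0\le i<j}(u_{i+1}\cdots u_{j-1})^2\Lambda.$$
Choose $u_j\in\mathbb N$ and a monochromatic piecewise syndetic set
$$B_j\subset u_j\cdot\{w\in B_{j-1}:w+u_j\Lambda_j\subset B_{j-1}\}.$$

For some $i<j$, the sets $B_i$ and $B_j$ lie in the same class $C$. Put $v=u_{i+1}\cdots u_{j-1}$ and $u=vu_j$. Then $B_{j-1}\subset vB_i$, and so $B_j=uY$ for some $Y\subset\mathbb N$. For $x\in Y$ and $\lambda\in\Lambda$ we have $vx+u_jv^2\lambda\in B_{j-1}\subset vB_i$. Hence $x+u\lambda\in B_i$. ∎

Apply Lemma 7 to $\chi'$, with $\Lambda=\{\pm b/(4a\ell):\ell\in[R_0]\}$. By Lemma 5, $\ell C\subset A$ for some $\ell\in[R_0]$ and some good class $A$.

The set $b\ell uY\subset\mathbb Z$ has upper Banach density greater than $3\delta$, for some $\delta>0$. Fix a $\delta$-intersective set $L\subset A$. Choose an interval of $N>\max_{y\in L}|P(y)|$ integers containing at least $3\delta N$ points of $b\ell uY$, and reduce these points modulo $3N$.

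Intersectivity in $\mathbb Z/3N\mathbb Z$ gives $y\in L$ and $x,x'\in Y$ with $P(y)\equiv b\ell u(x-x')\pmod{3N}$, where both sides have absolute value less than $N$. So the two sides are equal. Put
$$x_1=\ell\Big(x+\frac{bu}{4a\ell}\Big),\qquad x_2=\ell\Big(x-\frac{bu}{4a\ell}\Big),\qquad z=\ell ux'.$$
Then $x_1,x_2,z,y\in A$ and $x_1\ne x_2$. Moreover,
$$a(x_1^2-x_2^2)=b\ell ux=bz+P(y).\qquad∎$$

## 6. Proof of Theorem 2(ii) for $n\ge3$

Put $k=n-1\ge2$, $G(\mathbf z)=\sum_{i=1}^tb_iz_i^k$ and $S=\sum|b_i|$. Swapping $x_1$ and $x_2$ if necessary, assume that $a>0$.

The plan is as follows. The values of $G$ on a dense set contain a translate of a difference set $T-T$. The $n$th powers of a short progression, suitably normalised, become a dense set when we add $T$. The density of this sumset is bounded below independently of the density of $T$. This allows us to use an intersective set chosen before $T$.

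### Difference sets among the values of $G$

**Lemma 8.** *Let $L\subset\mathbb N$ be finite and non-empty, and let $\rho>0$. There is $\tau=\tau(G,L,\rho)\in(0,1)$ with the following property. If $Z$ is large and $E\subset[Z]$ has $|E|\ge\rho Z$, then there are $m_0\in\mathbb Z$ and $T\subset\mathbb Z\cap[0,Z^k]$ such that:*

* *$|m_0|\le SZ^k$ and $|T|\ge\tau Z^k$;*
* *for each $\ell\in L$, every element of $\ell^km_0+T-T$ lies in $\ell^kG(E^t)$ and has absolute value at least $\tau Z^k$.*

*Proof.* Since $r_E\ll Z^{t-k}$, there is $c=c(G,\rho)>0$ such that at most half of the tuples in $E^t$ have $|G|\le cZ^k$. So some $m_0$ with $cZ^k<|m_0|\le SZ^k$ satisfies $r_E(m_0)\ge\rho^tZ^{t-k}/(4S)$. By Lemma 6,
$$m_0+\mathcal B(\theta,\eta_0)\subset G(E^t)$$
for some $\theta\in\mathbb T^d$, where $d$ and $\eta_0$ depend only on $G$ and $\rho$.

Lift the coordinates $\theta_i$ to $\mathbb R$. Let $\theta'\in\mathbb T^{d'}$, with $d'=|L|(d+1)$, list the numbers $1/\ell^k$ and $\theta_i/\ell^k$ for $\ell\in L$. Put
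$$\eta=\min\{\eta_0,\ c/2,\ \tfrac12(\max L)^{-k}\}.$$
For $\ell\in L$, each $m\in\mathcal B(\theta',\eta)$ is divisible by $\ell^k$, and $m/\ell^k\in\mathcal B(\theta,\eta_0)$. Hence $\ell^km_0+\mathcal B(\theta',\eta)\subset\ell^kG(E^t)$. All elements of this translate have absolute value at least $cZ^k/2$.

Cut $\mathbb T^{d'}$ into $\lceil1/\eta\rceil^{d'}$ boxes of side at most $\eta$. Let $T$ consist of the integers $m\in[0,\eta Z^k]$ for which $m\theta'$ lies in the most popular box. Then $T-T\subset\mathcal B(\theta',\eta)$, and we may take $\tau=\eta\lceil1/\eta\rceil^{-d'}$. ∎

### Powers along short progressions

The next lemma is an averaged form of the $W$-trick (compare [CLP]). It uses two classical estimates.

* *Weyl's estimate* [GT, §4]. Let $\psi$ be a real polynomial of degree at most $k$, whose coefficient of degree $k$ is $\psi_k$. If the average of $e(\psi)$ over $N$ consecutive integers has modulus at least $\varepsilon$, then $\|h\psi_k\|\ll_{k,\varepsilon}N^{-k}$ for some integer $1\le h\ll_{k,\varepsilon}1$.
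* *Hua's bound* [V, Theorem 7.1]. Let $\psi\in\mathbb Z[u]$ have degree at most $n$, and suppose that the prime $p$ does not divide all of its non-constant coefficients. Then $|\mathbb E_{u\bmod p^i}\,e(\psi(u)/p^i)|\ll_np^{-i/(2n)}$.

**Lemma 9.** *Given $\gamma,\varepsilon\in(0,1)$, there is $w$ with the following property. Let $V=\prod_{p\le w}p$, let $W$ be a positive multiple of $nV$, and put*
$$\phi_x(u)=\frac{(x+Wu)^n-x^n}{nW},\qquad\mathcal X=\{x\in\mathbb N:\gamma X<x\le X,\ \gcd(x,V)=1\}.$$
*Suppose that the integer $H$ is large in terms of $n,\gamma,\varepsilon,w$, and that $X$ is large in terms of these and $W,H$. Then for all $\alpha\in\mathbb T$,*
$$\Phi(\alpha):=\mathbb E_{x\in\mathcal X}\big|\mathbb E_{u\in[H]}e(\alpha\phi_x(u))\big|^2\le\varepsilon+\min\{1,(\gamma^kHX^k\|\alpha\|)^{-2}\}.$$

*Proof.* We have
$$\phi_x(u)=x^ku+\frac Wn\sum_{i=2}^n\binom niW^{i-2}x^{n-i}u^i,\tag{6}$$
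and $V$ divides $W/n$. Assume that $\Phi(\alpha)>\varepsilon$. The constants $C_1,C_2,C_3$ below depend only on $n,\gamma,\varepsilon,w$.

*Rational approximation of $\alpha$.* Expanding the square, we find $u'\in[H]$ such that
$$\big|\mathbb E_{x\in\mathcal X}\,e\big(\alpha(\phi_x(u)-\phi_x(u'))\big)\big|\ge\varepsilon/2$$
for at least $\varepsilon H/2$ values of $u\in[H]$. The phase is a polynomial in $x$ of degree at most $k$, and its coefficient of $x^k$ is $\alpha(u-u')$. Split $\mathcal X$ into residue classes modulo $V$, apply Weyl's estimate, and take a common multiple of the possible values of $h$. We obtain a positive integer $C_1$ such that
$$\|C_1(u-u')\alpha\|\le C_2X^{-k}$$
for all these $u$.

Two of these values of $u$ differ by some $d_1$ with $1\le d_1\le4/\varepsilon$. Two differ by some $d_2$ with $\varepsilon H/4\le d_2\le H$. For $i=1,2$ we have
$$\|C_1d_i\alpha\|\le2C_2X^{-k}.$$
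The case $i=1$ gives $\alpha=v/m+\lambda$, where $\gcd(v,m)=1$, $m\mid C_1d_1$ and $|\lambda|\le2C_2X^{-k}$. Since $X$ is large, $|mC_1d_2\lambda|<1/2$. The case $i=2$ therefore gives
$$|mC_1d_2\lambda|=\|mC_1d_2\alpha\|\le2mC_2X^{-k}.$$
Consequently
$$m\le C_3,\qquad|\lambda|\le\frac{C_3}{HX^k}.$$

*Evaluation of the inner average.* By (6), $\lambda\phi_x(u)=\lambda x^ku+o(1)$ as $X\to\infty$, uniformly for $x\in\mathcal X$ and $u\in[H]$. The function $u\mapsto e(v\phi_x(u)/m)$ has period $m$. Over one period, $e(\lambda x^ku)$ varies by $O(C_3^2/H)$. So for $H$ and $X$ large,
$$\Phi(\alpha)\le\frac\varepsilon2+\mathbb E_{x\in\mathcal X}|S_x|^2\,\big|\mathbb E_{u\in[H]}e(\lambda x^ku)\big|^2,\qquad S_x=\mathbb E_{u\bmod m}\,e\Big(\frac{v\phi_x(u)}m\Big).\tag{7}$$

Suppose that $m>1$. Let $p$ be a prime factor of $m$, and let $p^i$ be the exact power of $p$ dividing $m$. By the Chinese remainder theorem,
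$$|S_x|\le\big|\mathbb E_{u\bmod p^i}\,e(v'\phi_x(u)/p^i)\big|$$
for some $v'$ prime to $p$.

* If $p\le w$, then (6) shows that $\phi_x(u_1)-\phi_x(u_2)$ is $u_1-u_2$ times an integer prime to $p$. So $\phi_x$ permutes the residues modulo $p^i$, and $S_x=0$.
* If $p>w$ and $p\nmid x$, Hua's bound gives $|S_x|\ll_nw^{-1/(2n)}$. Since $p\le C_3$ and $X$ is large, the proportion of $x\in\mathcal X$ divisible by $p$ is at most $2/w$.

Choose $w$ large in terms of $n$ and $\varepsilon$. Then in both cases $\mathbb E_x|S_x|^2\le\varepsilon/2$, and (7) contradicts $\Phi(\alpha)>\varepsilon$.

Hence $m=1$ and $|\lambda|=\|\alpha\|$. Since $|\lambda x^k|\le C_3/H<1/2$, summing the geometric progression gives
$$\big|\mathbb E_{u\in[H]}e(\lambda x^ku)\big|\le\min\{1,(\gamma^kHX^k\|\alpha\|)^{-1}\}.$$
Now apply (7). ∎

### Completion of the proof

**Step 1: choosing the colour.** Fix an idempotent ultrafilter $\mathcal U$ on $(\mathbb N,+)$; see [HS]. It is non-principal, and $\{g:J-g\in\mathcal U\}\in\mathcal U$ whenever $J\in\mathcal U$. Hence:

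> $(*)$ If $J\in\mathcal U$, there are arbitrarily large $g$ such that $j,j+g\in J$ for infinitely many $j$.

Put $\mu(Y)=\lim_{j\to\mathcal U}2^{-j}|Y\cap[2^j]|$. This is finitely additive, and it agrees with natural density where the latter exists. For a colour class $A$, a finite non-empty set $L\subset\mathbb N$ and $Q\in\mathbb N$, put
$$E_j(A,L,Q)=\{z\in\mathbb N:QzL\subset A\cap[2^j]\}\subset[2^j/Q].$$

We claim that some colour class $A$ has the following property. For every $\delta>0$ there are a $\delta$-intersective set $L$ and a number $\rho>0$ such that
$$\lim_{j\to\mathcal U}\,Q2^{-j}|E_j(A,L,Q)|>\rho\tag{8}$$
for infinitely many factorials $Q$.

To see this, fix $\delta$ and $Q$, and let $R=R(\delta)$. By Lemma 4, each $z\le2^j/(QR)$ lies in $E_j(A,L,Q)$ for some class $A$ and some $\delta$-intersective $L\subset[R]$. There are at most $r2^R$ pairs $(A,L)$, so one of them satisfies (8) with $\rho=(2rR2^R)^{-1}$. The same pair occurs for infinitely many factorials $Q$. The same $A$ then occurs for a sequence of values of $\delta$ tending to $0$. This proves the claim.

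Fix such a class $A$. Since $|A\cap[2^j]|\ge|E_j(A,L,Q)|$, (8) implies $\mu(A)>0$.

**Step 2: choosing the parameters.** We make the following choices, in order.

1. Put $\gamma=\mu(A)/5$ and $\delta=\gamma^{k+2}/30$. Take $L$ and $\rho$ from Step 1, and $\tau$ from Lemma 8.

2. Put $K=S(\max L)^k$ and $\varepsilon=\tau/(2K)$. Take $w$ and $V$ from Lemma 9. Let $\mathcal R$ be the set of positive integers prime to $V$.

3. As $q$ runs over the positive integers with no prime factor above $w$, the sets $q\mathcal R$ partition $\mathbb N$, and their natural densities sum to $1$. Finitely many of them cover all but a set of density less than $\gamma$. Since $\mu(A)=5\gamma$, we can fix $q$ with
$$\mu(A\cap q\mathcal R)>3\gamma\,\mu(q\mathcal R).$$

4. Fix a factorial $Q$ satisfying (8), so large that $W=Q^k/(anq^n)$ is an integer multiple of $nV$. Write $E_j=E_j(A,L,Q)$.

5. Apply (8) with another factorial, divisible by $Q^k$. This gives $y_*\in\mathbb N$ with $Q^k\mid y_*$ and $y_*L\subset A$. The polynomial $P_*(\ell)=Q^{-k}P(y_*\ell)$ has integer coefficients and no constant term.

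6. Let $J\in\mathcal U$ be the set of $j$ such that
$$|E_j|\ge\rho\,2^j/Q\quad\text{and}\quad|A\cap q\mathcal R\cap[2^j]|\ge3\gamma\,|q\mathcal R\cap[2^j]|.$$
By $(*)$, choose $g$ large, and then $j$ much larger, with $j,j+g\in J$.

Put
$$X=\frac{2^j}q,\qquad Z=\Big\lfloor\frac{2^{j+g}}Q\Big\rfloor,\qquad H=\Big\lceil K\Big(\frac{2^gq}Q\Big)^k\Big\rceil,\qquad M=HX^k.$$
The integer $H$ tends to infinity with $g$ and does not depend on $j$. So Lemma 9 applies, and we use its notation $\phi_x,\mathcal X,\Phi$. We also have
$$KZ^k\le M\le2KZ^k.$$

Apply Lemma 8 to $E=E_{j+g}\subset[Z]$, obtaining $m_0$ and $T$. Then $|T|\ge\tau Z^k\ge\varepsilon M$.

**Step 3: a dense sumset.** For $x\in\mathcal X$, put
$$U_x=\{u\in[H]:q(x+Wu)\in A\},\qquad B_x=\phi_x(U_x)+T.$$
Since $j\in J$, a proportion at least $2\gamma-o(1)$ of the $x\in\mathcal X$ satisfy $qx\in A$, where $o(1)\to0$ as $j\to\infty$. Since $V\mid W$, translation by $Wu$ changes $\mathcal X$ in only $O(WH)$ elements. Hence
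$$\mathbb E_{x\in\mathcal X}|U_x|\ge\gamma H.$$

Let $\nu_x(m)=\sum_{u\in[H]}1_T(m-\phi_x(u))$. By Parseval's identity, Lemma 9 and the bound $\varepsilon\le|T|/M$,
$$
\begin{aligned}
\mathbb E_x\sum_m\nu_x(m)^2&=H^2\int_{\mathbb T}\Big|\sum_{m\in T}e(m\alpha)\Big|^2\Phi(\alpha)\,d\alpha\\
&\le H^2\Big(\varepsilon|T|+\frac{4|T|^2}{\gamma^kM}\Big)\le\frac{5H^2|T|^2}{\gamma^kM}.
\end{aligned}
$$
On the other hand, $\sum_{m\in B_x}\nu_x(m)\ge|U_x||T|$. The Cauchy–Schwarz inequality gives
$$(\gamma H|T|)^2\le\big(\mathbb E_x|B_x|\big)\cdot\frac{5H^2|T|^2}{\gamma^kM}.$$
So we can fix $x\in\mathcal X$ with
$$|B_x|\ge\gamma^{k+2}M/5=6\delta M.$$

**Step 4: the solution.** Since $j$ is large, (6) gives $0\le\phi_x(u)\le2M$ for $u\in[H]$. Hence $B_x\subset[0,3M]$. For the same reason, $|\ell^km_0+P_*(\ell)|\le2M$ for all $\ell\in L$.

Let $N=\lfloor6M\rfloor$. The image of $B_x$ in $\mathbb Z/N\mathbb Z$ has density at least $\delta$. The polynomial $\ell^km_0+P_*(\ell)$ has degree at most $D$ in $\ell$ and no constant term. Since $L$ is $\delta$-intersective, there is $\ell\in L$ with
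$$\ell^km_0+P_*(\ell)\in B_x-B_x$$
modulo $N$. As $N>5M$, this also holds in $\mathbb Z$.

Thus there are $u,u'\in U_x$ with $\phi_x(u)-\phi_x(u')-P_*(\ell)\in\ell^km_0+T-T$. By Lemma 8, there is $\mathbf z'\in E^t$ with
$$\phi_x(u)-\phi_x(u')=\ell^kG(\mathbf z')+P_*(\ell)\tag{9}$$
and $|\ell^kG(\mathbf z')|\ge\tau Z^k>|P_*(\ell)|$. In particular, $u\ne u'$. Put
$$x_1=q(x+Wu),\qquad x_2=q(x+Wu'),\qquad z_i=Q\ell z_i',\qquad y=y_*\ell.$$
All these numbers lie in $A$, and $x_1\ne x_2$. Multiplying (9) by $Q^k=anq^nW$ gives
$$a(x_1^n-x_2^n)=G(\mathbf z)+P(y).$$
This completes the proofs of Theorems 2 and 1. ∎

## 7. The three-variable case

For $n=2$, one variable $z$ suffices in Theorem 2(ii). The following conditional result indicates that this fails in higher degree.

**Proposition 10.** *Assume the $abc$ conjecture. For $n\ge4$ and non-zero integers $a,b$, the equation $a(x^n-y^n)=bz^{n-1}$ is not PR.*

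*Proof.* Let $\varepsilon>0$ be small in terms of $n$. Give each integer below a large $x_0$ its own colour, and colour every other $x$ by $\kappa_{\varepsilon,2}(\log x)$.

Consider a monochromatic solution. We have $x\ne y$, say $x>y$, so all coordinates are at least $x_0$. Also
$$(x-y)x^{n-1}\ll z^{n-1}\ll x^n.$$
Thus $\log z\le2\log x$, and (3) gives $z\le x^{1+\varepsilon}$. It follows that $d=\gcd(x,y)\le x-y\ll x^{\varepsilon(n-1)}$.

Apply the $abc$ conjecture to the relation
$$(x/d)^n-(y/d)^n=bz^{n-1}/(ad^n)$$
between coprime integers. The radical of their product is at most $|b|xyz$. Therefore
$$x^{n-\varepsilon n(n-1)}\ll x^{(3+\varepsilon)(1+\varepsilon)}.$$
Since $n\ge4$ and $\varepsilon$ is small, this is impossible for large $x_0$. ∎
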